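\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ER}{\exists\R}
\newcommand{\EC}{\exists\C}
\newcommand{\EH}{\exists\C_{+}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\Train}{\rho\textnormal{-\textsc{Train}}_k}
\newcommand{\HP}{\textnormal{\textsc{HalfPlane}}}
\newcommand{\PosSLP}{\textnormal{\textsc{PosSLP}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ReLU}{ReLU}
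\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Training Overparameterized Neural Networks:\\ From $\ER$ to $\EC$ to $\NP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting data exactly with a fully connected two-layer ReLU network of prescribed width is $\ER$-complete, as shown by Bertschinger, Hertrich, Jungeblut, Miltzow and Weber. Networks used in practice, however, are wider than necessary. We determine the complexity of exact training for every fixed number~$k$ of outputs and every constant factor~$\rho$ by which the width may be exceeded. For $\rho\ge k$, the problem is $\NP$-complete. For $\rho<k$, it is $\ER$-complete if $\rho<2$, and it is $\EC$-complete, that is, equivalent to Hilbert's Nullstellensatz, if $\rho\ge3$. In between, it is complete for a half-plane version of the Nullstellensatz, which is $\PosSLP$-hard. Thus, $\ER$-hardness survives every overparameterization below a factor of two, whereas tripling the width places training in $\AM$ under the generalized Riemann hypothesis, for any number of outputs. We also prove that $k$ is exactly the factor from which on rational weights suffice. Below it, weights of arbitrarily large algebraic degree are required.
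\end{abstract}

\section{Introduction}

Training a neural network means choosing its weights such that it fits given data. Bertschinger, Hertrich, Jungeblut, Miltzow and Weber~\cite{BHJMW} proved that this task is $\ER$-complete for fully connected ReLU networks with one hidden layer, two inputs and two outputs. It is therefore as hard as solving polynomial equations over the reals, and presumably not in $\NP$.

Their reduction gives the network exactly as many neurons as it needs. The proof depends on this, since every neuron is used up by a prescribed breakline. In practice, networks are made wider than necessary on purpose, because this is observed to make training easier~\cite{LSS}. In the extreme case of more neurons than data points, every consistent data set can be fit~\cite{ZBHRV}. This leaves open whether $\ER$-hardness is a feature of training, or only of training with no neuron to spare.

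We answer this question for all constant factors of overparameterization. The answer has two sides. On the one hand, $\ER$-hardness is robust: it persists if the width may be exceeded by any factor below two. On the other hand, three times the width always suffices to replace the real numbers by the complex numbers. Training then becomes equivalent to deciding whether polynomials have a common \emph{complex} zero. By a theorem of Koiran~\cite{Koiran}, this problem lies in $\AM$, a randomized version of $\NP$, under the generalized Riemann hypothesis (GRH). Further neurons do not change the complexity until the factor reaches the number of outputs, where the problem becomes $\NP$-complete.

The upper bounds are short. Most of our work goes into the matching lower bounds, where we have to control networks with many spare neurons and unbounded weights. We do so by a single reduction, in which the number of neurons spent on a gadget bounds the degree of a field extension over which a given polynomial system has a zero.

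\paragraph{Outline}
Section~\ref{sec:prelim} defines the problems and complexity classes, and Section~\ref{sec:results} states the results. Sections~\ref{sec:discussion} and~\ref{sec:related} discuss their scope and earlier work. After an overview in Section~\ref{sec:ideas}, we prove membership in Section~\ref{sec:membership}, hardness in Section~\ref{sec:hardness}, and the result on algebraic degrees in Section~\ref{sec:degree}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and denote unit vectors by $\e_1,\e_2,\dots$. Signs take the three values $-1$, $0$ and $1$.

\paragraph{Neural Networks}
We use the model of~\cite{BHJMW}. A \emph{network} with $d$ inputs, $k$ outputs and $m$ hidden neurons computes a function
\[
 f(x)=\sum_{t=1}^m c_t\ReLU(\varphi_t(x)),\qquad \ReLU(z)=\max\{0,z\},
\]
where $c_t\in\R^k$ and $\varphi_t\colon\R^d\to\R$ is affine. Its \emph{weights} are the entries of the $c_t$ and the coefficients of the $\varphi_t$. A \emph{data set} is a finite set $\D\subseteq\Q^d\times\Q^k$. The network \emph{fits} $\D$ if $f(x)=y$ for all $(x;y)\in\D$. We let $\width(\D)$ be the least number of hidden neurons of such a network, and $\infty$ if there is none.

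\begin{definition}
For an integer $k\ge1$ and a rational number $\rho\ge1$, the promise problem $\Train$ is defined as follows.
\begin{description}[nosep]
\item[Input:] A data set $\D\subseteq\Q^d\times\Q^k$, for some $d$, and an integer $m\ge 1$ in unary.
\item[Yes:] $\width(\D)\le m$.
\item[No:] $\width(\D)>\rho m$.
\end{description}
\end{definition}

Every method that fits a data set of width $m$ using at most $\rho m$ neurons has to tell these two cases apart.

\paragraph{Existential Theories}
All reductions are deterministic polynomial-time many-one reductions, and all classes are read as classes of promise problems. A \emph{system} is a finite set of polynomials with integer coefficients, and a \emph{zero} of it is a common zero. By introducing variables for products, we may assume that all degrees are at most two.

The class $\ER$ consists of the problems that reduce to deciding whether a system has a real zero, see~\cite{Compendium}. The class $\EC$ consists of those that reduce to deciding whether a system has a complex zero, a problem known as \emph{Hilbert's Nullstellensatz}. We need one more problem.

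\begin{definition}
The promise problem $\HP$ is defined as follows.
\begin{description}[nosep]
\item[Input:] A system in which some variables are \emph{marked}.
\item[Yes:] There is a real zero at which all marked variables are positive.
\item[No:] There is no complex zero at which all marked variables have positive real part.
\end{description}
We write $\EH$ for the class of problems that reduce to $\HP$.
\end{definition}

These classes satisfy
\[
 \NP\subseteq\EC\subseteq\EH\subseteq\ER .
\]
The outer inclusions are immediate. For the middle one, substitute $X'+\ii X''$ for every variable $X$ of a quadratic system, and split each polynomial as $q'+\ii q''$ with integer polynomials $q',q''$. A complex zero of the old system gives a real zero of the new one, and a complex zero of the new system gives a complex zero of the old one. We call this operation \emph{splitting}.

The problem $\PosSLP$ asks whether an integer, given by a straight-line program over $+,-,\times$, is positive~\cite{ABKM}. It lies in $\EH$: write one equation per instruction and mark the output.

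\section{Results}\label{sec:results}

Our main result classifies $\Train$ for all values of the two parameters.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\rho\ge1$ be fixed. The problem $\Train$ is complete for the following class.
\begin{center}
\begin{tabular}{ll}
\toprule
Overparameterization & Class\\
\midrule
$\rho<k$ and $\rho<2$ & $\ER$\\
$\rho<k$ and $2\le\rho<3$ & $\EH$\\
$\rho<k$ and $\rho\ge3$ & $\EC$\\
$\rho\ge k$ & $\NP$\\
\bottomrule
\end{tabular}
\end{center}
Membership in $\ER$, in $\EH$ for $\rho\ge2$, and in $\EC$ for $\rho\ge3$ holds even if $k$ is part of the input.
\end{theorem}

The case $\rho=1$ was known~\cite{ABMM,BHJMW,FH}. The last row is elementary and is included to complete the table. Our contribution lies in the first three rows. For example, the width of a data set with two outputs is $\ER$-hard to approximate within $2-\varepsilon$, while approximating it within $2$ is in $\NP$. If the number of outputs is unrestricted, then training is $\EC$-complete for every constant $\rho\ge3$.

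The threshold $\rho=k$ also has a meaning that does not depend on any complexity assumption.

\begin{theorem}\label{thm:degree}
Every data set $\D$ with $k$ outputs and finite width is fit by a network with $k\cdot\width(\D)$ hidden neurons and rational weights of polynomial length. In contrast, for all $1\le\rho<k$ and every integer $g\ge 1$, there is a data set $\D$ with $k$ outputs and finite width such that the weights of every network that fits $\D$ with at most $\rho\cdot\width(\D)$ hidden neurons generate a field of degree at least $g$ over~$\Q$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

\paragraph{Implications of $\EC$-Completeness}
Koiran~\cite{Koiran} proved $\EC\subseteq\AM$ under GRH, and $\AM=\NP$ follows from standard circuit lower bound assumptions~\cite{MV}. Under both assumptions, threefold overparameterization thus moves training from $\ER$ all the way to $\NP$. This concerns the decision problem only. By Theorem~\ref{thm:degree}, the weights themselves may still be very complicated. An unconditional proof of $\NP$-membership for some $\rho<k$ would be a breakthrough: $\EC$ contains polynomial identity testing~\cite{ABKM}, and placing that problem in $\NP$ implies circuit lower bounds~\cite{KI}.

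\paragraph{The Range Between Two and Three}
We do not know whether $\EH$ equals $\EC$, equals $\ER$, or lies strictly between them. The factor three in our $\EC$ upper bound is optimal for $k\ge3$ unless $\EH=\EC$. That equality would place $\PosSLP$ in $\AM$ under GRH, whereas the known upper bounds for $\PosSLP$ lie in the counting hierarchy~\cite{ABKM}.

\paragraph{Number of Inputs and Outputs}
Unlike~\cite{BHJMW}, our reduction uses an unbounded number $d$ of inputs. For large $\rho$, many inputs are necessary, since the problem is in $\NP$ once $\rho\ge d+1$ (Remark~\ref{rem:inputs}). The case $d=2$ and $1<\rho<2$ remains open. Our reduction is polynomial only for fixed $k$, so it does not cover factors $\rho$ that grow polynomially with $m$.

\paragraph{Target Error}
We study exact fitting. The lower bounds therefore apply to every loss function that vanishes exactly on a perfect fit. Our upper bounds for the factors two and three do not cover positive target errors.

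\paragraph{Other Architectures}
The upper bound for the factor two holds at every depth (Remark~\ref{rem:deep}). We do not know whether a constant factor suffices to bring deeper networks into~$\EC$.

\section{Related Work}\label{sec:related}

\paragraph{Complexity of Neural Network Training}
Abrahamsen, Kleist and Miltzow~\cite{AKM} proved $\ER$-completeness for adversarial architectures. The work closest to ours is the extension to fully connected networks in~\cite{BHJMW}, which also shows that networks of minimum width may need weights of high algebraic degree. With one output, training is in $\NP$ by the method of Arora, Basu, Mianjy and Mukherjee~\cite{ABMM}, and it is $\NP$-hard even for two inputs~\cite{FH}. Further $\NP$-hardness results concern small networks~\cite{GKMR}, minimizing the number of neurons in two hidden layers~\cite{Lee}, and weights of bounded bit length~\cite{DM}. None of these results gives $\ER$-hardness in the presence of spare neurons.

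\paragraph{Existential Theories and Approximation}
Stade~\cite{Stade} proved a PCP theorem for $\ER$. It shows that maximizing the number of satisfied polynomial constraints is $\ER$-hard to approximate within some factor close to one, while a factor of two is achievable in $\NP$. He also shows that approximate solutions may need high algebraic degree. Dorfer, Hahn, Kirn, Miltzow and Vogtenhuber~\cite{DHKMV} transfer this gap to geometric problems. Our reduction uses no PCP theorem, and for two outputs its gap is optimal unless $\NP=\ER$. Regarding unconditional upper bounds, recent preprints place $\EC$~\cite{AGS} and $\ER$~\cite{Meiburg,OpenAI} in the counting hierarchy.

\paragraph{Matrices of Low Rank}
Lemma~\ref{lem:encoding} combines two classical arguments, both of which we prove in the form we need. One is the perturbation argument of Flanders~\cite{Flanders} for spaces of matrices of bounded rank. The other is the flat extension argument for moment matrices~\cite{CF,LM}. Guruswami, Ren and Tang~\cite{GRT} use moment matrices to obtain rank gaps over finite fields without PCPs. Replacing one complex rank-one term by a few real ones is a familiar device in the study of matrix and tensor rank.

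\section{Proof Ideas}\label{sec:ideas}

\paragraph{Complex Neurons}
Fix the data points on which each neuron is active. Fitting the data then amounts to bilinear equations together with sign conditions. Drop the sign conditions and solve the equations over $\C$. The real part of a complex term $c_t\varphi_t$ is a sum of two real terms. If these have the right signs on the data, then two neurons realize them. Otherwise, one more neuron repairs the signs.

\paragraph{Zeros and Ranks}
For the lower bounds, we turn a system $S$ into many matrices with $k$ rows, which all depend linearly on one unknown matrix $L$. A real zero of $S$ gives a choice of $L$ for which all of them have rank one. Conversely, if many of them have rank at most $r<k$, then $S$ has a zero of degree at most $r$ over the field of weights. So rank one requires a real zero, and any rank below $k$ requires a complex zero.

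\paragraph{Gadgets}
Each matrix gets a \emph{rank gadget}, which costs at least as many neurons as the rank. The matrix $L$ is held in \emph{storage gadgets}, and data points compare each rank gadget with each storage gadget. We arrange the data such that a neuron, whatever its weights, can serve at most one gadget of each kind. There are enough storage gadgets for one of them to be served by few neurons. That gadget presents the same $L$ to long runs of rank gadgets. At the same time, storage gadgets are so rare that their cost is negligible.

\section{Membership}\label{sec:membership}

Throughout this section, $(\D,m)$ is an instance, $t$ ranges over $[m]$, and $(x;y)$ ranges over~$\D$.

\begin{proposition}\label{prop:two}
$\Train$ is in $\ER$ for all $\rho\ge1$, and in $\EH$ for $\rho\ge2$.
\end{proposition}

\begin{proof}
Take as unknowns the weights, variables $\sigma_{tx}$, and marked variables $z_{tx}$. Impose
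\[
 \sigma_{tx}^3=\sigma_{tx},\qquad \varphi_t(x)=\sigma_{tx}z_{tx},\qquad
 \sum_t c_t\,\sigma_{tx}(\sigma_{tx}+1)\,z_{tx}=2y .
\]
There is a real solution with all $z_{tx}>0$ if and only if $\width(\D)\le m$. This shows $\ER$-membership.

Now consider a complex solution with all $\re z_{tx}>0$. For small $\varepsilon>0$, both real affine functions $\varphi_t^\pm=\re\bigl((1\pm\ii\varepsilon)\varphi_t\bigr)$ have sign $\sigma_{tx}$ at every input $x$. Their span contains $\re\varphi_t$ and $\im\varphi_t$. Hence, $\re(c_t\varphi_t)=c_t^+\varphi_t^++c_t^-\varphi_t^-$ for some $c_t^\pm\in\R^k$. Taking real parts in the last equation yields
\[
 y=\sum_{t\colon\sigma_{tx}=1}\re(c_t\varphi_t(x))
 =\sum_t\Bigl(c_t^+\ReLU(\varphi_t^+(x))+c_t^-\ReLU(\varphi_t^-(x))\Bigr).
\]
Thus, $\width(\D)\le2m$.
\end{proof}

\begin{remark}\label{rem:deep}
The real and imaginary parts of the output of a complex neuron are linear combinations of the outputs of its two real neurons. We can therefore repeat the argument layer by layer. For fully connected networks of any depth, exact training is in $\EH$ if every hidden layer may be doubled.
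\end{remark}

Call a set $A$ of inputs of $\D$ \emph{separable} if some real affine function is positive on $A$ and negative on all other inputs of $\D$. This can be tested by linear programming. The set of inputs on which a neuron is positive is separable, as we see by slightly lowering its bias.

\begin{proposition}\label{prop:three}
$\Train$ is in $\EC$ for $\rho\ge3$.
\end{proposition}

\begin{proof}
We ask whether there are separable sets $A_1,\dots,A_m$, vectors $c_t\in\C^k$ and complex affine functions $\varphi_t$ such that
\begin{equation}\label{eq:pattern}
 \sum_{t\colon x\in A_t}c_t\varphi_t(x)=y\qquad\text{for all }(x;y)\in\D .
\end{equation}
This is an instance of Hilbert's Nullstellensatz. Indeed, we can encode the sets by variables $\sigma$ with $\sigma^2=\sigma$, and express separability by further Boolean equations using the Cook--Levin theorem. If $\width(\D)\le m$, then the answer is yes.

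Conversely, take a solution and let $\gamma_t$ be a real affine function that separates $A_t$. For large $\lambda$, both $\re\varphi_t+\lambda\gamma_t$ and $\im\varphi_t+\lambda\gamma_t$ have the same sign as $\gamma_t$ on all inputs. Hence,
\[
 \re c_t\cdot\ReLU(\re\varphi_t+\lambda\gamma_t)-\im c_t\cdot\ReLU(\im\varphi_t+\lambda\gamma_t)
 -\lambda(\re c_t-\im c_t)\ReLU(\gamma_t)
\]
equals $\re(c_t\varphi_t)$ on $A_t$ and vanishes on the other inputs. By~\eqref{eq:pattern}, these $3m$ neurons fit~$\D$.
\end{proof}

\begin{proposition}\label{prop:k}
If $\width(\D)\le m$, then a network with $km$ hidden neurons and rational weights of polynomial length fits $\D$. In particular, $\Train$ is in $\NP$ for $\rho\ge k$.
\end{proposition}

\begin{proof}
Each output coordinate by itself can be fit with $m$ neurons. As in~\cite{ABMM}, we rescale their output weights to lie in $\{-1,0,1\}$ and fix the inputs on which they are active. What remains is a feasible linear program, which has a rational solution of polynomial length. We place the $k$ resulting networks side by side.
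\end{proof}

\begin{remark}\label{rem:inputs}
For $\rho\ge d+1$, the problem is in $\NP$ as well. Guess the sets $A_t$ in~\eqref{eq:pattern}. The affine functions that separate $A_t$ form a nonempty open set, so $d+1$ rational ones among them span all affine functions. Use these as neurons and solve a linear system for the output weights.
\end{remark}

\section{Hardness}\label{sec:hardness}

We bring polynomial systems into a normal form in Section~\ref{sec:prepare} and translate them into matrices in Section~\ref{sec:ranks}. Section~\ref{sec:gadgets} provides the geometric tools, and Section~\ref{sec:global} constructs the data set and proves Theorem~\ref{thm:main}.

\subsection{Preparing the Reduction}\label{sec:prepare}

We consider quadratic systems $S$ in variables $X_1,\dots,X_n$, of which the first $b\ge1$ are called \emph{test variables}. Such a system is \emph{good} if it has a zero in $[-1,1]^n$ at which all test variables are at least $\frac1{16}$. There are three increasingly strong ways of not being good:
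\begin{itemize}[nosep]
\item[(R)] $S$ has no real zero.
\item[(H)] $S$ has no real zero. Moreover, there is no complex zero $p$ and no $\theta\in\C$ with $\re(\theta p_l)>0$ for all $l\in[b]$.
\item[(C)] $S$ has no complex zero.
\end{itemize}

\begin{lemma}\label{lem:normal}
Distinguishing good systems from systems with property \textup{(R)}, \textup{(H)} or \textup{(C)} is hard for $\ER$, $\EH$ or $\EC$, respectively.
\end{lemma}

\begin{proof}
Let $\kappa_i=2^{2^i}$. We use the following standard bound, see~\cite{BR}: given a quadratic system, one can compute a polynomially bounded integer $T$ such that, if there is a real zero, then there is one with all coordinates at most $\kappa_{T-1}$ in absolute value. We transform a quadratic system with marked variables in three steps.

First, for every marked variable $z$, we add new variables $y,y'$ with $y^2=z$ and $yy'=1$. The resulting system has a real zero if and only if the original one has a real zero with positive marked variables. In that case, the bound gives a real zero with all coordinates at most $\kappa_{T-1}$ in absolute value. There, every marked variable lies in $[1/\kappa_T,\kappa_T]$.

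Second, we apply the scaled Newton iteration for the sign function, see~\cite{Higham}. We add variables for $\kappa_0,\dots,\kappa_T$, defined by repeated squaring. For every marked $z$, we add
\[
 z_T=z,\qquad z_iz_i'=1,\qquad 2\kappa_{i-1}z_{i-1}=z_i+z_i'\qquad(i=T,\dots,1).
\]
If $z_i\in[1/\kappa_i,\kappa_i]$, then $z_{i-1}\in[1/\kappa_{i-1},\kappa_{i-1}]$. So the real zero from above extends to one with $z_0\in[\frac12,2]$. At every complex zero, $\re z_0$ has the same sign as $\re z$, because $\re(z_i+1/z_i)=(1+|z_i|^{-2})\re z_i$. We add variables for the \emph{test quantities}, which are the constant $1$ and the numbers $z_0/2$ and $z_0^2/4$ for all marked $z$. At our real zero, they lie in $[\frac1{16},1]$, and all coordinates are at most $\kappa_T$ in absolute value.

Third, we define $\varrho=1/\kappa_T$ by repeatedly squaring $\frac12$. We replace the vector $X$ of all earlier variables by $\tilde X=\varrho X$, and every earlier polynomial $q$ by $\varrho^2q(\tilde X/\varrho)$. For each test quantity $X_i$, we add a test variable $\hat X_i$ with $\varrho\hat X_i=\tilde X_i$. Call the result $S$.

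If the original system has a real zero with positive marked variables, then $S$ is good. Every real or complex zero of $S$ gives a real or complex zero of the original system, respectively. Applied to a system without marked variables, this proves the claim for (R). Applied after splitting, it proves the claim for (C).

Finally, suppose that we start from a no-instance of $\HP$. Then $S$ has no real zero. At each complex zero, some marked variable satisfies $\re z_0\le0$. The identity $z_0^2-2(\re z_0)z_0+|z_0|^2\cdot1=0$ then shows that a nontrivial nonnegative combination of the test variables vanishes. This gives (H).
\end{proof}

\subsection{From Zeros to Ranks}\label{sec:ranks}

From now on, $k\ge2$ is fixed. Let $P_e$ be the space of real polynomials of degree at most $e$ in $X_1,\dots,X_n$. Put $P=P_{4k}$. We identify $P$ with $\R^E$ using the monomial basis, with the constant monomial first. Note that $E$ is polynomial in $n$. We regard a $k\times E$ matrix as a linear map $P\to\R^k$.

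\begin{definition}
Let $\F\subseteq\R$ be a field. A real $k\times E$ matrix $M$ is \emph{faithful over $\F$} if either $\rank M=k$, or $S$ has a complex zero $p$ such that $[\F(p):\F]\le\rank M$ and every polynomial in $P_1\cap\ker M$ vanishes at $p$.
\end{definition}

\begin{lemma}\label{lem:encoding}
Given $S$, one can in polynomial time either certify \textup{(C)} or compute matrices $K(u)$ and $Z(u)$ of sizes $k\times E$ and $F\times E$, whose entries are rational polynomials in $u$, with the following properties. Here, $\Delta\ge2$ is a polynomially large bound on their degrees.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Let $p\in[-1,1]^n$ be a zero of $S$, and let $a\in[-1,1]^E$ list the values of the monomials at $p$. There are $L\in[-1,1]^{k\times F}$ and vectors $c(u)\in\R^k$ such that $K(u)+LZ(u)=c(u)a^\top$ for all $u$.
\item Let $\F\subseteq\R$ be a field, $L\in\F^{k\times F}$ and $\Lambda\in\F^{k\times E}$. For all but at most $k\Delta$ integers $j$, the matrix $K(j)+LZ(j)+\Lambda$ is faithful over $\F$.
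\end{enumerate}
\end{lemma}

The arbitrary matrix $\Lambda$ in (b) will absorb weights that the intended network does not use.

\begin{proof}
Call a linear map $\Phi\colon(P_{8k})^k\to\R^k$ \emph{admissible} if it fixes all constant vectors and vanishes on $qw$ for all $q\in S$ and $w\in(P_{8k-2})^k$. These conditions prescribe $\Phi$ on a rational subspace. If they are inconsistent, then (C) holds, because the real part of evaluation at a complex zero is admissible.

Otherwise, choose $F$ vectors of the monomial basis of $(P_{8k})^k$ that form a basis of a complement of this subspace. Let $\pi\colon(P_{8k})^k\to\R^F$ be the projection along the subspace, and let $\Phi_0$ be the admissible map that vanishes on the complement. The admissible maps are exactly the maps $\Phi_0+L\pi$. The columns of $L$ are their values on the chosen basis vectors.

Let $w_1,\dots,w_H$ be the monomial basis of $P^k$, and put
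\[
 w(u)=\sum_{h=1}^Hu^{\nu_h}w_h,\qquad \nu_h=\sum_{i=0}^k h^iB^i,\qquad B=kH^k+1,\qquad\Delta=\nu_H .
\]
Consider a sum of at most $k$ exponents $\nu_h$, with repetitions allowed. Its digits in base $B$ are the power sums of the indices, which determine the indices by Newton's identities. Thus, a nonzero polynomial of degree at most $k$ on $P^k$ remains nonzero when we substitute $w(u)$. For $g\in P$, we define
\[
 K(u)g=\Phi_0(g\,w(u)),\qquad Z(u)g=\pi(g\,w(u)).
\]

For (a), let $\Phi_0+L\pi$ be evaluation at $p$. The entries of $L$ are zero or values of monomials at $p$, and $c(u)$ is the value of $w(u)$ at $p$.

For (b), let $\Phi=\Phi_0+L\pi$. For $w\in P^k$, define $M(w)\colon P\to\R^k$ by $M(w)g=\Phi(gw)+\Lambda g$. Let $r$ be the largest rank of any $M(w)$. The minors of $M(w)$ are polynomials of degree at most $k$ in $w$. Hence, for all but at most $k\Delta$ integers $j$, the matrix $M=M(w(j))=K(j)+LZ(j)+\Lambda$ has rank $r$. Fix such a $j$ and assume $r<k$. We find the required zero in three steps.

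\emph{Step 1: A functional of low rank.}
Let $W$ be the image of $M$. We claim that $\Phi(gw)\in W$ for all $g\in\ker M$ and $w\in P^k$. Choose $g_1,\dots,g_r$ that $M$ maps to a basis of $W$. As $\varepsilon\to0$, the images of $g_1,\dots,g_r,g/\varepsilon$ under $M(w(j)+\varepsilon w)$ converge to this basis and to $\Phi(gw)$. If the claim were false, this would give a matrix of rank greater than~$r$.

Since $r<k$, there are $\theta,v\in\F^k$ with $\theta\perp W$ and $\theta\cdot v=1$. Define $\psi\colon P_{8k}\to\R$ by $\psi(g)=\theta\cdot\Phi(gv)$. Then
\begin{equation}\label{eq:psi}
 \psi(1)=1,\qquad\psi(qP_{8k-2})=0\ \text{ for }q\in S,\qquad\psi(gP)=0\ \text{ for }g\in\ker M .
\end{equation}
In particular, the bilinear form $(g,g')\mapsto\psi(gg')$ has rank at most $r$ on $P$.

\emph{Step 2: Multiplication operators.}
Let $r_e$ be the rank of this form on $P_e$. We have $1=r_0\le r_2\le\dots\le r_{2k-2}\le k-1$, so $r_e=r_{e+2}$ for some $e\le2k-4$. Let $V$ be the quotient of $P_{e+2}$ by the radical of the form on $P_{e+2}$, and write $[g]$ for the class of $g$. Then $1\le\dim V\le r$. Since $r_e=r_{e+2}$, the space $P_e$ maps onto $V$. Therefore, a polynomial $g\in P_{e+2}$ satisfies $[g]=0$ if and only if $\psi(gP_e)=0$.

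If $g\in P_{e+1}$ and $[g]=0$, then $\psi(X_lgP_e)\subseteq\psi(gP_{e+1})=0$. So the rule $A_l[g]=[X_lg]$ for $g\in P_{e+1}$ defines linear operators $A_1,\dots,A_n$ on $V$. For $g\in P_e$, we have $A_lA_{l'}[g]=[X_lX_{l'}g]$. Hence, the operators commute, and $q(A)[g]=[qg]$ for all $q\in P_2$ and $g\in P_e$. By~\eqref{eq:psi}, we get $q(A)=0$ for all $q\in S$ and for all $q\in P_1\cap\ker M$.

\emph{Step 3: A zero.}
The commuting operators $A_l$ have a common complex eigenvector. Its eigenvalues form a point $p\in\C^n$ at which every polynomial $q$ with $q(A)=0$ vanishes. It remains to bound the degree of $p$. As $\psi$ is defined over $\F$, the $A_l$ have entries in $\F$ in any basis of $V$ that consists of classes of monomials. Moreover, $[1]$ generates $V$ under the $A_l$. So the commutative algebra $\F[A_1,\dots,A_n]$ has dimension $\dim V\le r$ over $\F$. The field $\F(p)$ is a quotient of this algebra.
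\end{proof}

\subsection{Gadgets}\label{sec:gadgets}

Our first tool is a list of points of which a hyperplane can come close to only a few. Given a dimension $E$ and an integer $N\ge1$, we set
\[
 v_\lambda=\frac{(\lambda,\lambda^2,\dots,\lambda^E)}{64EN^E}\quad(\lambda\in[N]),
 \qquad\text{and fix}\qquad 0<\eta\le\frac1{128E(E+1)(N+1)^{2E}} .
\]
Note that $\|v_\lambda\|_1\le\frac1{64}$ and $\eta<\frac1{64}$.

\begin{lemma}\label{lem:points}
Let $\varphi\colon\R^E\to\R$ be affine with gradient $\omega$. If $\omega\neq0$, then $|\varphi(v_\lambda)|>\eta\|\omega\|_\infty$ for all but at most $E$ values of $\lambda$. In particular, for every $\omega$ and all but at most $E$ values of~$\lambda$, the sign of $\varphi$ is constant on the closed $\ell_1$-ball of radius $\eta$ around $v_\lambda$.
\end{lemma}

\begin{proof}
The polynomial $\lambda\mapsto\varphi(v_\lambda)$ has degree at most $E$ and a coefficient of absolute value $\|\omega\|_\infty/(64EN^E)$. Suppose that the inequality fails at $E+1$ integers in $[N]$. By Lagrange interpolation, all coefficients are then at most $(E+1)(N+1)^E\eta\|\omega\|_\infty$ in absolute value. This contradicts the choice of $\eta$.
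\end{proof}

Our second tool lets a data point address one gadget and pass a vector $\xi$ to it. For an integer $j$ and $v,\xi\in\R^E$, the \emph{selector} is the point
\[
 \Sel_j(v,\xi)=\bigl(j\e_1+v,\ \ j^2\e_1+2jv-\xi\bigr)\in\R^{E}\times\R^E .
\]
For $E=1$, varying $v$ moves this point along the $j$-th tangent of a parabola, and varying $\xi$ moves it across this tangent. We say that an affine function on $\R^E\times\R^E$ with gradient $(\alpha,\beta)$ is \emph{tuned to $j$} if $\|\alpha+2j\beta\|_\infty<\|\beta\|_\infty$.

\begin{lemma}\label{lem:selector}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Let $a\in[-1,1]^E$ with $a_1=1$, and let $j$ be an integer. There is an affine function $\gamma_{a,j}$ such that, for all $\lambda$ and all $\|\xi\|_1\le\eta$, we have $\gamma_{a,j}(\Sel_j(v_\lambda,\xi))=a\cdot\xi$ and $\gamma_{a,j}(\Sel_{j'}(v_\lambda,\xi))<0$ for all integers $j'\ne j$.
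\item An affine function $\varphi$ is tuned to at most one integer. If it is not tuned to $j$, then for all but at most $E$ values of $\lambda$, the sign of $\varphi(\Sel_j(v_\lambda,\xi))$ is the same for all $\|\xi\|_1\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\gamma_{a,j}(z,z')=a\cdot(2jz-j^2\e_1-z')$. Its value at $\Sel_{j'}(v,\xi)$ is
\[
 a\cdot\xi-(j-j')^2+2(j-j')\,a\cdot v .
\]
For (b), being tuned to $j\ne j'$ would give $2\|\beta\|_\infty\le\|\alpha+2j\beta\|_\infty+\|\alpha+2j'\beta\|_\infty<2\|\beta\|_\infty$. Next, $\varphi(\Sel_j(v,\xi))$ equals a constant plus $(\alpha+2j\beta)\cdot v-\beta\cdot\xi$. If $\beta=0$, there is nothing to show. Otherwise, $\|\alpha+2j\beta\|_\infty\ge\|\beta\|_\infty>0$, and Lemma~\ref{lem:points} gives $|\varphi(\Sel_j(v_\lambda,0))|>\eta\|\beta\|_\infty\ge|\beta\cdot\xi|$ for all but at most $E$ values of $\lambda$.
\end{proof}

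\subsection{Global Construction}\label{sec:global}

Fix a rational $\varepsilon\in(0,1)$ and apply Lemma~\ref{lem:encoding} to $S$. If it certifies (C), we output a data set that gives one input two different labels. Otherwise, let $E'=F+1$ and
\[
 s=\lceil5k^2b^2\Delta^2/\varepsilon\rceil,\qquad m=s^2,\qquad N=3km^2(b+1)\max\{E,E'\}+1 .
\]
We will have $m$ rank gadgets and $s$ storage gadgets. Multiplying $K$ and $Z$ by the same positive rational number preserves Lemma~\ref{lem:encoding}. We may thus assume that
\begin{equation}\label{eq:scale}
 \|Z(j)\xi\|_1\le1\qquad\text{for all $j\in[m]$ and $\|\xi\|_1\le2$.}
\end{equation}
We use the tools of Section~\ref{sec:gadgets} in both dimensions $E$ and $E'$, marking the second copy with primes. We take the largest $\eta$ that is allowed in both dimensions and set $\delta=\eta/2$.

The input space is $\R^{2E}\times\R^{2E'}$. For $j\in[m]$, $i\in[s]$, $\lambda,\lambda'\in[N]$, $\xi\in P=\R^E$ and $h\in\{-1,1\}$, define
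\[
 x_{ij}^{\lambda\lambda'}(\xi,h)=\Bigl(\Sel_j(v_\lambda,\delta\xi),\ \ \Sel'_i\bigl(v'_{\lambda'},\,\delta\,(h,Z(j)\xi)\bigr)\Bigr).
\]
This point passes $\xi$ to rank gadget $j$ and $(h,Z(j)\xi)$ to storage gadget $i$. Next, define polynomials $o_l\in P$ and signs $h_l$ by
\[
 o_0=-\tfrac1{32},\quad h_0=-1,\qquad\text{and}\qquad o_l=X_l-\tfrac1{32},\quad h_l=1\quad\text{for }l\in[b].
\]
For all $i,j,\lambda,\lambda'$ as above, all $\mu\in[N]$ and all $l\in\{0,\dots,b\}$, the data set $\D$ contains a \emph{cluster} of $E+1$ points. Their inputs are
\[
 x_{ij}^{\lambda\lambda'}(\xi,h_l)\qquad\text{for}\qquad\xi\in o_l+v_\mu+\{0,\eta\e_1,\dots,\eta\e_E\}.
\]
The label is $0$ if $l=0$, and $\mathbf1-K(j)\xi$ otherwise, where $\mathbf 1\in\R^k$ is the all-ones vector. All these $\xi$ satisfy $\|\xi\|_1\le2$. The number of data points and their bit lengths are polynomial, and $\D$ can be computed in polynomial time.

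\begin{lemma}\label{lem:complete}
If $S$ is good, then $\width(\D)\le m+ks\le(1+\varepsilon)m$.
\end{lemma}

\begin{proof}
Take a zero that shows that $S$ is good, and take $a$, $L$ and $c(u)$ from Lemma~\ref{lem:encoding}(a). Let $L_1,\dots,L_k$ be the rows of $L$. Consider the network
\[
 f(z,z')=-\frac1\delta\sum_{j=1}^m c(j)\ReLU\bigl(\gamma_{a,j}(z)\bigr)
 +\frac1\delta\sum_{i=1}^s\sum_{r=1}^k\e_r\ReLU\bigl(\gamma'_{(1,L_r),i}(z')\bigr).
\]
By~\eqref{eq:scale} and Lemma~\ref{lem:selector}(a), its value at a data point $x_{ij}^{\lambda\lambda'}(\xi,h_l)$ is
\[
 -c(j)\ReLU(a\cdot\xi)+\sum_{r=1}^k\e_r\ReLU\bigl(h_l+L_rZ(j)\xi\bigr).
\]
We have $|L_rZ(j)\xi|\le1$ and $|a\cdot(\xi-o_l)|<\frac1{32}$. If $l=0$, then $a\cdot o_l=-\frac1{32}$, so the value is~$0$. If $l\ge1$, then $a\cdot o_l\ge\frac1{32}$, so the value is $-c(j)a^\top\xi+\mathbf1+LZ(j)\xi=\mathbf1-K(j)\xi$.
\end{proof}

The next lemma shows that every network of comparable size has a similar structure.

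\begin{lemma}\label{lem:sound}
Suppose that a network with at most $km$ hidden neurons and weights in a field $\F\subseteq\R$ fits $\D$. Then there are a set $J\subseteq[m]$ with $|J|\ge(1-\varepsilon)m$ and pairwise disjoint sets $T_j$ of hidden neurons, for $j\in J$, with the following property. For every $j\in J$, there are $a_t\in\R^E$ and $\tau_{tl}\in\{-1,0,1\}$, for $t\in T_j$ and $l\in[b]$, such that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For every $l\in[b]$, the matrix $M_{jl}=\sum_{t\in T_j}\tau_{tl}\,c_ta_t^\top$ is faithful over $\F$.
\item For every $t\in T_j$, the numbers $a_t\cdot X_l$ with $\tau_{tl}\neq0$ are all positive or all negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $\varphi_t$ has the form $(\alpha_t,\beta_t,\alpha'_t,\beta'_t)$. Its first half determines whether neuron $t$ is tuned to a rank gadget $j$, and its second half whether it is tuned to a storage gadget $i$. By Lemma~\ref{lem:selector}(b), we can fix $i\in[s]$ such that the set $U$ of neurons tuned to storage gadget $i$ has size at most $km/s=ks$. Let $T_j$ be the set of neurons outside $U$ that are tuned to rank gadget $j$. These sets are pairwise disjoint.

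\emph{Step 1: Choosing clusters.}
Given $\lambda,\lambda',\mu\in[N]$, we write $\xi_l=o_l+v_\mu$, $\zeta_{jl}=(h_l,Z(j)\xi_l)$ and
\[
 \varphi_{tj}(\xi,\zeta)=\varphi_t\bigl(\Sel_j(v_\lambda,\delta\xi),\ \Sel'_i(v'_{\lambda'},\delta\zeta)\bigr).
\]
We claim that $\lambda,\lambda',\mu$ can be chosen such that the following holds for all $t$, all $j\in[m]$ and all $l\in\{0,\dots,b\}$.
\begin{enumerate}[label=(\roman*),nosep]
\item The sign of $\varphi_t$ is constant on the cluster with indices $i,j,\lambda,\lambda',\mu,l$.
\item If $t$ is not tuned to rank gadget $j$, then the sign of $\varphi_{tj}(\xi,\zeta_{jl})$ is the same for all $\|\xi\|_1\le2$.
\item If $t\notin U$, then the sign of $\varphi_{tj}(\xi_l,\zeta)$ is the same for all $\|\zeta\|_1\le2$.
\end{enumerate}
Fix $t,j,l$. For fixed $\lambda,\lambda'$, condition (i) fails for at most $E$ values of $\mu$, by Lemma~\ref{lem:points} applied to $v\mapsto\varphi_t(x_{ij}^{\lambda\lambda'}(o_l+v,h_l))$. For fixed $\lambda',\mu$, condition (ii) fails for at most $E$ values of $\lambda$, by Lemma~\ref{lem:selector}(b). Likewise, for fixed $\lambda,\mu$, condition (iii) fails for at most $E'$ values of $\lambda'$. A uniformly random triple thus violates some condition with probability at most $3km^2(b+1)\max\{E,E'\}/N<1$. This proves the claim. We fix such a triple and drop $\lambda,\lambda'$ from the notation.

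\emph{Step 2: Comparing clusters.}
Let $\sigma_{tjl}=1$ if $\varphi_{tj}(\xi_l,\zeta_{jl})>0$, and let $\sigma_{tjl}=0$ otherwise. The affine function $\xi\mapsto\varphi_t(x_{ij}(\xi,h))$ has gradient
\[
 a_{tj}=-\delta\bigl(\beta_t+Z(j)^\top\beta''_t\bigr),
\]
where $\beta''_t$ is $\beta'_t$ without its first entry. This gradient does not depend on $h$. The vectors $\xi$ of a cluster affinely span $\R^E$, and by (i) the network agrees on the cluster with $\sum_t\sigma_{tjl}c_t\varphi_t$. Comparing with the labels gives
\[
 \sum_t\sigma_{tj0}\,c_ta_{tj}^\top=0\qquad\text{and}\qquad\sum_t\sigma_{tjl}\,c_ta_{tj}^\top=-K(j)\quad\text{for }l\in[b].
\]
If $t\notin U\cup T_j$, then $\varphi_{tj}(\xi_l,\zeta_{jl})$, $\varphi_{tj}(\xi_0,\zeta_{jl})$ and $\varphi_{tj}(\xi_0,\zeta_{j0})$ have the same sign, by (ii) and (iii). So $\sigma_{tjl}=\sigma_{tj0}$, and subtracting the two equations leaves
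\begin{equation}\label{eq:key}
 K(j)+\sum_{t\in U}(\sigma_{tjl}-\sigma_{tj0})\,c_ta_{tj}^\top=\sum_{t\in T_j}(\sigma_{tj0}-\sigma_{tjl})\,c_ta_{tj}^\top .
\end{equation}
For $t\in T_j$, we set $a_t=a_{tj}$ and $\tau_{tl}=\sigma_{tj0}-\sigma_{tjl}$. The right-hand side of~\eqref{eq:key} is then $M_{jl}$. The left-hand side equals $K(j)+LZ(j)+\Lambda$, where
\[
 L=-\delta\sum_{t\in U}(\sigma_{tjl}-\sigma_{tj0})\,c_t{\beta''_t}^{\top},\qquad
 \Lambda=-\delta\sum_{t\in U}(\sigma_{tjl}-\sigma_{tj0})\,c_t\beta_t^\top .
\]
These two matrices have entries in $\F$, and they depend on $j$ only through the values $\sigma_{tjl}$ and $\sigma_{tj0}$ with $t\in U$.

\emph{Step 3: Proof of (a).}
For fixed $t$ and $l$, the number $\varphi_{tj}(\xi_l,\zeta_{jl})$ is a polynomial in $j$ of degree at most $\Delta$. Hence, $\sigma_{tjl}$ changes at most $2\Delta$ times as $j$ runs through $[m]$. We can therefore partition $[m]$ into at most $1+2\Delta(b+1)ks\le5\Delta bks$ intervals on each of which $L$ and $\Lambda$ depend only on $l$. By Lemma~\ref{lem:encoding}(b), each interval contains at most $bk\Delta$ indices $j$ for which some $M_{jl}$ is not faithful. In total, there are at most $5k^2b^2\Delta^2s\le\varepsilon m$ such indices. Let $J$ consist of all others.

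\emph{Step 4: Proof of (b).}
Let $t\in T_j$. Since $t\notin U$, condition (iii) shows that $\varphi_t(x_{ij}(\xi_0,1))$ is positive if and only if $\sigma_{tj0}=1$. For $l\in[b]$, we have
\[
 \varphi_t(x_{ij}(\xi_l,1))-\varphi_t(x_{ij}(\xi_0,1))=a_t\cdot(\xi_l-\xi_0)=a_t\cdot X_l .
\]
If $\tau_{tl}\ne0$, then exactly one of the two values on the left is positive. So $a_t\cdot X_l$ is positive if $\sigma_{tj0}=0$ and negative if $\sigma_{tj0}=1$. This distinction does not depend on $l$.
\end{proof}

We can now count the neurons of each rank gadget.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership follows from Propositions~\ref{prop:two}, \ref{prop:three} and~\ref{prop:k}. For hardness, we first assume $\rho<k$. Let $r=2$ if $\rho<2$, let $r=3$ if $2\le\rho<3$, and let $r=k$ if $\rho\ge3$. In each case, $\rho<r\le k$. Choose $\varepsilon$ with $\rho(1+\varepsilon)<r(1-\varepsilon)$.

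We reduce from the problem of Lemma~\ref{lem:normal} with property (R), (H) or (C), respectively, and output $(\D,m+ks)$. Good systems give yes-instances by Lemma~\ref{lem:complete}. For the other systems, we show that $\width(\D)\ge r(1-\varepsilon)m$, which exceeds $\rho(m+ks)$. It suffices to consider networks with at most $km$ hidden neurons. We apply Lemma~\ref{lem:sound} with $\F=\R$ and prove that $|T_j|\ge r$ for all $j\in J$. Note that $|T_j|\ge\rank M_{jl}$.

Under (C), a faithful matrix has rank $k$. Under (R), it has rank at least $2$, since a zero $p$ with $[\R(p):\R]\le1$ is real.

Under (H), we have $k\ge3$, and again every $M_{jl}$ has rank at least $2$. Suppose that $T_j$ consists of only two neurons $t$ and $t'$. Then $\tau_{tl}\ne0$ for all $l\in[b]$. Since $M_{j1}$ is faithful and has rank $2<k$, there is a complex zero $p$ such that every $g\in P_1$ with $a_t\cdot g=a_{t'}\cdot g=0$ vanishes at $p$. So the linear forms $g\mapsto\re g(p)$ and $g\mapsto\im g(p)$ on $P_1$ lie in the span of the restrictions of $a_t$ and $a_{t'}$. These two forms are linearly independent, because $p$ is not real. Hence, they generate this span, and there is a $\theta\in\C$ with $a_t\cdot g=\re(\theta g(p))$ for all $g\in P_1$. By Lemma~\ref{lem:sound}(b), the numbers $\re(\theta p_l)$ for $l\in[b]$ are all positive or all negative. After replacing $\theta$ by $-\theta$ if necessary, this contradicts (H). Thus, $|T_j|\ge3$.

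It remains to prove $\NP$-hardness for $\rho\ge k$. By padding the labels with zeros, we may assume $k=1$. As is common for such results, see~\cite{GKMR}, we reduce from set cover. For every constant $\rho$, it is $\NP$-hard to distinguish set systems in which some $m$ sets cover every element exactly once from those in which every cover needs more than $\rho m$ sets~\cite{ABSS,BGLR}.

Let there be $n$ sets. We apply Lemma~\ref{lem:points} in dimension $n$ with $N>\rho mn$ and put $\delta=\eta/n$. For an element $u$, let $\chi_u\in\{0,1\}^n$ indicate the sets that contain $u$. Let $x_{u\lambda}$ arise from $v_\lambda-\mathbf1\in\R^n$ by setting the coordinates in the support of $\chi_u$ to zero. For all $u$ and $\lambda$, we label the inputs $x_{u\lambda}-\delta\chi_u$, $x_{u\lambda}$ and $x_{u\lambda}+\delta\chi_u$ with $0$, $0$ and $\delta$.

An exact cover $I$ gives the fitting network $\sum_{l\in I}\ReLU(x_l)$. Conversely, suppose that a network with at most $\rho m$ hidden neurons fits the data. For each nonconstant $\varphi_t$, pick a coordinate in which its gradient has the largest absolute value. We claim that the corresponding sets form a cover. If $u$ is uncovered, then deleting the coordinates in the support of $\chi_u$ does not change the $\ell_\infty$-norm of any gradient. By Lemma~\ref{lem:points}, there is a $\lambda$ for which no $\varphi_t$ changes its sign between $x_{u\lambda}-\delta\chi_u$ and $x_{u\lambda}+\delta\chi_u$. The network is then affine on this segment, which contradicts the labels.
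\end{proof}

\section{Algebraic Degree of the Weights}\label{sec:degree}

Lemma~\ref{lem:sound} keeps track of the field that contains the weights. This is all we need for our second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The first statement is Proposition~\ref{prop:k}. For the second, let $S$ be given by
\[
 X_1=1,\qquad X_{l+1}=X_2X_l\quad(l=2,\dots,kg),\qquad2X_{kg+1}=1,
\]
with $X_1$ as its only test variable. The zero with $X_2=2^{-1/(kg)}$ shows that $S$ is good. Every complex zero $p$ satisfies $p_2^{-kg}=2$, so $p_2$ has degree $kg$ over $\Q$ by Eisenstein's criterion.

Choose $\varepsilon$ with $\rho(1+\varepsilon)<k(1-\varepsilon)$ and construct $\D$ as in Section~\ref{sec:global}. By Lemma~\ref{lem:complete}, a network that fits $\D$ with at most $\rho\cdot\width(\D)$ hidden neurons has fewer than $k(1-\varepsilon)m$ of them. Let $\F$ be the field generated by its weights. In Lemma~\ref{lem:sound}, some $j\in J$ must have $|T_j|<k$. Then $M_{j1}$ is faithful over $\F$ and has rank less than $k$, so $S$ has a zero $p$ with $[\F(p):\F]<k$. We conclude that $kg\le[\F(p):\Q]\le k\,[\F:\Q]$.
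\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKM} M.~Abrahamsen, L.~Kleist and T.~Miltzow. Training neural networks is $\ER$-complete. \emph{NeurIPS}, 2021.

\bibitem{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM Journal on Computing} 38(5), 2009.

\bibitem{AGS} R.~Andrews, A.~Garg and \'E.~Schost. Hilbert's Nullstellensatz is in the counting hierarchy. arXiv:2602.17904, 2026.

\bibitem{ABMM} R.~Arora, A.~Basu, P.~Mianjy and A.~Mukherjee. Understanding deep neural networks with rectified linear units. \emph{ICLR}, 2018.

\bibitem{ABSS} S.~Arora, L.~Babai, J.~Stern and Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{Journal of Computer and System Sciences} 54(2), 1997.

\bibitem{BR} S.~Basu and M.-F. Roy. Bounding the radii of balls meeting every connected component of semi-algebraic sets. \emph{Journal of Symbolic Computation} 45(12), 2010.

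\bibitem{BGLR} M.~Bellare, S.~Goldwasser, C.~Lund and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. \emph{STOC}, 1993.

\bibitem{BHJMW} D.~Bertschinger, C.~Hertrich, P.~Jungeblut, T.~Miltzow and S.~Weber. Training fully connected neural networks is $\ER$-complete. \emph{NeurIPS}, 2023. arXiv:2204.01368.

\bibitem{CF} R.~E. Curto and L.~A. Fialkow. Solution of the truncated complex moment problem for flat data. \emph{Memoirs of the American Mathematical Society} 119(568), 1996.

\bibitem{DHKMV} J.~Dorfer, B.~Hahn, J.~C. Kirn, T.~Miltzow and B.~Vogtenhuber. Hardness of approximation in $\ER$: Collinearity logic, order types, and stretchability. arXiv:2612.05853, 2026.

\bibitem{DM} I.~Doron-Arad and E.~Mossel. Why ReLU? A bit-model dichotomy for deep network training. arXiv:2602.19017, 2026.

\bibitem{Flanders} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{Journal of the London Mathematical Society} 37, 1962.

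\bibitem{FH} V.~Froese and C.~Hertrich. Training neural networks is NP-hard in fixed dimension. \emph{NeurIPS}, 2023.

\bibitem{GKMR} S.~Goel, A.~Klivans, P.~Manurangsi and D.~Reichman. Tight hardness results for training depth-2 ReLU networks. \emph{ITCS}, 2021.

\bibitem{GRT} V.~Guruswami, X.~Ren and S.~Tang. Strong inapproximability for a promise rank problem. arXiv:2605.11545, 2026.

\bibitem{Higham} N.~J. Higham. \emph{Functions of Matrices: Theory and Computation}. SIAM, 2008.

\bibitem{KI} V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Computational Complexity} 13, 2004.

\bibitem{Koiran} P.~Koiran. Hilbert's Nullstellensatz is in the polynomial hierarchy. \emph{Journal of Complexity} 12(4), 1996.

\bibitem{LM} M.~Laurent and B.~Mourrain. A generalized flat extension theorem for moment matrices. \emph{Archiv der Mathematik} 93, 2009.

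\bibitem{Lee} S.~Lee. NP-hardness of minimizing neurons in two-hidden-layer ReLU neural networks. arXiv:2610.11313, 2026.

\bibitem{LSS} R.~Livni, S.~Shalev-Shwartz and O.~Shamir. On the computational efficiency of training neural networks. \emph{NeurIPS}, 2014.

\bibitem{Meiburg} A.~Meiburg. $\ER\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

\bibitem{MV} P.~B. Miltersen and N.~V. Vinodchandran. Derandomizing Arthur--Merlin games using hitting sets. \emph{Computational Complexity} 14, 2005.

\bibitem{OpenAI} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Compendium} M.~Schaefer, J.~Cardinal and T.~Miltzow. The existential theory of the reals as a complexity class: A compendium. arXiv:2407.18006, 2024.

\bibitem{Stade} J.~Stade. Probabilistically checkable proofs for the existential theory of the reals. arXiv:2605.23517, 2026.

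\bibitem{ZBHRV} C.~Zhang, S.~Bengio, M.~Hardt, B.~Recht and O.~Vinyals. Understanding deep learning (still) requires rethinking generalization. \emph{Communications of the ACM} 64(3), 2021.

\end{thebibliography}

\end{document}
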